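\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newenvironment{pf}{\begin{proof}[{\sc Proof}]}{\end{proof}}
\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb C}
\newcommand{\IF}{\mathbb F}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}
\newcommand{\wh}{\widehat}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ty}{\langle y\rangle}

\begin{document}

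\title{Hecke algebras, Galois actions and $p$--adic group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a Weyl group, $p$ a prime dividing its order, and $H_q(W)$ the
Iwahori--Hecke algebra of $W$ over $\IZ_p$, with parameter $q\in\IZ_p$. We
determine when Tits' deformation theorem holds integrally. For odd $p$,
$H_q(W)$ is isomorphic to $\IZ_pW$ if and only if $q\equiv1\bmod p$. For
$p=2$, the two algebras become isomorphic over the integers of a finite
extension of $\IQ_2$ if and only if $q\equiv1\bmod4$. The isomorphisms come
from a theorem valid for all complex reflection groups and unequal parameters,
which trivialises the Hecke algebra on a polydisc whose radius depends only on
$p$ and the field of definition of $W$. It is proved by linearising the action
of an element of the absolute Galois group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
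\tableofcontents

\section{Introduction}

\subsection{}\label{ss:intro hecke}

Let $(W,S)$ be a finite Coxeter system, and $q$ an element of a commutative
ring. The Iwahori--Hecke algebra $H_q(W)$ over that ring is generated by
elements $T_s$, $s\in S$, subject to the braid relations and to
\[(T_s-q)(T_s+1)=0\]
It has a basis $\{T_w\}_{w\in W}$, and is the group ring of $W$ when $q=1$.

By Tits' deformation theorem, the complex algebra $H_q(W)$ is isomorphic to
$\IC W$ whenever it is semisimple \cite[Ch.~IV, \S2, Exercises]{Bou}. Explicit
isomorphisms were constructed by Lusztig \cite{Lu1}, and by Geck for unequal
parameters \cite{Ge}. A transcendental one, which also applies to complex
reflection groups, is given by the monodromy of the Knizhnik--Zamolodchikov
(KZ) connection \cite{BMR}.

\subsection{}

Modular representation theory is concerned instead with the order $H_q(W)$
over $\IZ_p$. For example, if $G$ is the group of $\IF_q$--points of a split
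reductive group, this order is the endomorphism ring of the permutation
$\IZ_pG$--module on the Borel subgroups \cite{Iw}. If $q\equiv1\bmod p$, it has
the same reduction modulo $p$ as $\IZ_pW$. The question addressed in this
paper is whether the two orders are themselves isomorphic.

For $q\equiv1\bmod p$, a positive answer is available in three situations.
\begin{enumerate}
\item If $p$ does not divide $|W|$, the algebra $\IF_pW$ is separable, and so
has a unique lift. Under the same assumption, Kessar--Malle--Semeraro obtain an
analogous result for algebras of Yokonuma type \cite{KMS}.
\item By a theorem of Higman \cite{Hi}, the order $\IZ_pW$ is determined by its
reduction modulo $p^N$ for large $N$. This settles the case $q\equiv1\bmod
p^N$, but the exponent $N$ grows with the power of $p$ dividing $|W|$.
\item For symmetric groups and odd $p$, an isomorphism can be extracted from
Lusztig's comparison of affine and graded Hecke algebras \cite{Lu2}, by
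substituting the Jucys--Murphy elements. One can also use the bounds of
Alekseev--Podkopaeva--\v Severa on the denominators of associators \cite{APS}.
Neither method is available for a general $W$.
\end{enumerate}
To our knowledge, the question has remained open for a general Weyl group at the
primes dividing its order, for instance for $\mathsf E_8$ with $p=3$ and $q=4$.

\subsection{}\label{ss:intro weyl}

Our first result answers it at all such primes.

\begin{thm}
Let $W$ be a Weyl group, $p$ a prime dividing $|W|$, and $q\in\IZ_p$.
\begin{enumerate}
\item If $p$ is odd, $H_q(W)$ is isomorphic to $\IZ_pW$ if and only if
$q\equiv1\bmod p$.
\item If $p=2$, $H_q(W)$ and $\IZ_2W$ become isomorphic over the ring of
integers of some finite extension of $\IQ_2$ if and only if $q\equiv1\bmod4$.
No extension is needed if $q\equiv1\bmod8$.
\end{enumerate}
\end{thm}

\subsection{}\label{ss:theta}

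More generally, let $W$ be a finite complex reflection group, and $K\subset\IC$
a number field over which its reflection representation is defined. Let
$\Gamma$ be the image of the cyclotomic character
$\Gal(\overline K/K)\to\IZ_p^\times$. It is an open subgroup, to which we attach
a rational number $\theta=\theta(K,p)$. If $\Gamma=\IZ_p^\times$, for example if
$K=\IQ$, we set
\begin{equation}\label{eq:theta full}
\theta=\frac{p}{(p-1)^2}
\end{equation}
Otherwise, we set
\begin{equation}\label{eq:theta}
\theta=\frac1d\left(a+\frac1{p-1}\right)
\end{equation}
where, for odd $p$, the integers $d$ and $a$ are given by
$\Gamma=\mu_d\times(1+p^a\IZ_p)$ while, for $p=2$, $d=1$ and $a\geq2$ is minimal
such that $\Gamma\supseteq1+2^a\IZ_2$. For odd $p$, \eqref{eq:theta full} is the
case $a=1$, $d=p-1$ of \eqref{eq:theta}. In all cases, $\theta>1/(p-1)$.

\subsection{}\label{ss:intro main}

Let $\OO$ be the ring of integers of a finite extension of $\IQ_p$, with
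valuation normalised by $v(p)=1$. Assume that $\OO$ contains a primitive $e$th
root of unity whenever $W$ has a reflection of order $e$. The Hecke algebra
$H(\bq)$ of $W$ over $\OO$ depends on a tuple $\bq=(q_i)$ of parameters, which
we normalise so that $H(\bq)=\OO W$ when all $q_i$ are equal to $1$ (see
\ref{ss:family}). The main result of the paper is the following.

\begin{thm}\hfill
\begin{enumerate}
\item If $v(q_i-1)>\theta$ for all $i$, there is an isomorphism of
$\OO$--algebras $\OO W\to H(\bq)$ which is the identity modulo the maximal
ideal of $\OO$.
\item If $v(q_i-1)\geq\theta$ for all $i$, such an isomorphism exists after
replacing $\OO$ by the ring of integers of a finite extension.
\end{enumerate}
\end{thm}

The bound $\theta$ involves neither the order nor the rank of $W$. It must
depend on $K$, as dihedral groups show. For Weyl groups, it cannot be lowered
when $p=2$, and cannot be lowered below $1/(p-1)$ when $p$ is odd (see
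\ref{ss:sharp}). We do not determine the best bound for an individual group,
nor whether the extension of scalars in (2) is ever necessary.

\subsection{}

The proof starts from a formal trivialisation $F$ of the Hecke algebra, that is
an isomorphism with the group algebra given by power series in the $q_i-1$. The
KZ connection provides one with complex coefficients. To obtain one with
$p$--adic coefficients, we use the fact that the braid group of $W$ is the
fundamental group of a variety over $K$. An element of $\Gal(\overline K/K)$
with cyclotomic character $c$ then induces an endomorphism $\varphi$ of the
completed Hecke algebra, which maps $q_i$ to $q_i^c$ and is the identity at
$\bq=1$.

The fixed points of $\varphi$ form a copy of the group algebra, and this defines
$F$. Because $\varphi$ is integral, the denominators of $F$ in degree $n$ divide
\[(c-1)(c^2-1)\cdots(c^n-1)\]
which, with a refinement at $p=2$, leads to (1). On the boundary of the
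polydisc these estimates no longer give convergence. There we show that $F$
satisfies a differential equation with convergent coefficients, and compare its
formal solutions at two different points.

\subsection{}

The idea of splitting a filtration on a braid group by means of a Galois element
is due to Drinfeld \cite{Dr}. The resulting denominators were estimated in
\cite{APS} for associators, where the constant $p/(p-1)^2$ already appears.
Litt \cite{Li} and Kadets--Litt \cite{KL} proved related convergence results for
Galois eigenvectors in the group rings of other fundamental groups. Galois
actions on complex braid groups were studied by Marin \cite{Ma1}. Sections
\ref{se:galois} and \ref{se:formal} adapt these techniques to Hecke algebras.

\subsection{Outline of paper}

Section \ref{se:hecke} recalls the Hecke algebras of complex reflection groups,
and Section \ref{se:galois} constructs the endomorphism $\varphi$. The series
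$F$ is defined and estimated in Section \ref{se:formal}, and Theorem
\ref{ss:intro main} is proved in Section \ref{se:analytic}. Section
\ref{se:obstructions} gives two obstructions to the existence of an isomorphism,
and proves Theorem \ref{ss:intro weyl}. Section \ref{se:applications} contains
applications to finite reductive groups and Schur algebras.

\section{Hecke algebras of complex reflection groups}\label{se:hecke}

\subsection{Braid groups}\label{ss:braid}

Let $V$ be a finite--dimensional complex vector space, $W\subset GL(V)$ a finite
group generated by reflections, and $K\subset\IC$ a number field such that $W$
preserves a $K$--form $V_K$ of $V$. One may take for $K$ the field generated by
the traces of the elements of $W$ \cite{Be}.

The pointwise stabiliser of a reflecting hyperplane $L$ is cyclic. We denote
its order by $e_L$, and by $s_L$ its generator with determinant
$\exp(2\pi i/e_L)$. Note that $L$ is defined over $K$, and that $K$ contains
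the $e_L$th roots of unity. We write $e_C=e_L$ if $C$ is the $W$--orbit of $L$.

Let $X\subset V$ be the complement of the reflecting hyperplanes, and $Y=X/W$.
Both are varieties over $K$, and $X\to Y$ is an \'etale $W$--torsor. Fix
$x_0\in X(K)$, with image $y_0\in Y(K)$. The braid group of $W$ is
$B=\pi_1(Y(\IC),y_0)$, and it surjects onto $W$.

A {\it braided reflection} of type $C$ is a positive generator of the monodromy
around the image of $C$ in $V/W$. The braided reflections of a given type form a
conjugacy class of $B$, and the kernel of $B\to W$ is generated by the elements
$\sigma^{e_C}$, with $\sigma$ of type $C$ \cite[\S2]{BMR}.

\subsection{Hecke algebras}\label{ss:free}

Let $\J$ be the set of pairs $(C,j)$, where $C$ is an orbit of reflecting
hyperplanes and $0\leq j<e_C$. Given a commutative ring $R$ and
$\bu\in(R^\times)^\J$, the Hecke algebra $H_R(\bu)$ is the quotient of the group
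algebra $RB$ by the relations
\begin{equation}\label{eq:hecke}
\prod_{j=0}^{e_C-1}(\sigma-u_{C,j})=0
\end{equation}
for all $C$ and all braided reflections $\sigma$ of type $C$.

The next statement is classical for Coxeter groups. In general it is the
freeness conjecture of \cite{BMR}, the last cases of which were proved in
\cite{Ch,Ma2,Ts}.

\begin{thm}
The $R$--module $H_R(\bu)$ is free of rank $|W|$.
\end{thm}

\subsection{The completed family}\label{ss:family}

Let $E$ be a finite extension of $\IQ_p$, with ring of integers $\OO$,
uniformiser $\varpi$ and residue field $k$. Assume that $\OO$ contains a
primitive $e_C$th root of unity $\zeta_C$ for every $C$. For
$\bq\in(1+\varpi\OO)^\J$, set
\[H(\bq)=H_\OO(\bu),\qquad\text{where}\qquad u_{C,j}=\zeta_C^j\,q_{C,j}\]
If $W$ is a Coxeter group, $B$ is its Artin group \cite{Br}. Taking $q_{C,1}=1$
and $q_{C,0}=q_s$, where the hyperplane of $s\in S$ lies in $C$, then gives the
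Iwahori--Hecke algebra with relations $(T_s-q_s)(T_s+1)=0$.

Let $x=(x_i)_{i\in\J}$ be indeterminates, $R=\OO[[x]]$, and $I\subset R$ the
ideal they generate. Set
\[\HH=H_R(\bu),\qquad\text{where}\qquad u_{C,j}=\zeta_C^j\,(1+x_{C,j})\]
Thus, $H(\bq)$ is the specialisation of $\HH$ at $x_i=q_i-1$. Modulo $I$, the
relation \eqref{eq:hecke} reads $\sigma^{e_C}=1$, so that
\[\HH/I\HH=\OO W\qquad\text{and}\qquad H(\bq)/\varpi H(\bq)=kW\]
We write $A=\OO W$ and $A_E=EW$ throughout.

\section{The Galois action on Hecke algebras}\label{se:galois}

\subsection{The profinite braid group}\label{ss:galois braid}

Let $\overline K$ be the algebraic closure of $K$ in $\IC$,
$G_K=\Gal(\overline K/K)$, and $\chi:G_K\to\wh\IZ^\times$ the cyclotomic
character. The image of its $p$--component $\chi_p$ is the group $\Gamma$ of
\ref{ss:theta}.

By the Riemann existence theorem, the profinite completion $\wh B$ is the
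\'etale fundamental group of $Y_{\overline K}$. The rational point $y_0$ splits
the exact sequence
\[1\to\wh B\to\pi_1^{\text{\'et}}(Y,y_0)\to G_K\to1\]
and therefore gives an action of $G_K$ on $\wh B$ by continuous automorphisms.
We need two standard properties of this action (compare \cite{Ma1}).

\begin{prop}
Let $g\in G_K$.
\begin{enumerate}
\item For any $b\in\wh B$, the elements $g(b)$ and $b$ have the same image in $W$.
\item If $\sigma$ is a braided reflection, $g(\sigma)$ is conjugate to
$\sigma^{\chi(g)}$ in $\wh B$.
\end{enumerate}
\end{prop}
\begin{pf}
(1) The torsor $X\to Y$ is defined over $K$, so the projection $\wh B\to W$
extends to $\pi_1^{\text{\'et}}(Y,y_0)$. Since $x_0$ is rational, the image of
the splitting lies in the kernel of this extension. Conjugation by that image
therefore acts trivially on the quotient $W$.

(2) Let $\sigma$ be of type $C$, $L\in C$ and $e=e_C$. Choose $z\in L\cap V_K$
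lying on no other reflecting hyperplane, and an eigenvector $n\in V_K$ of $s_L$
with $n\notin L$. The map $t\mapsto z+tn$ intertwines multiplication by
$\exp(2\pi i/e)$ with $s_L$. Its composition with $V\to V/W$ is therefore of the
form $f(t^e)$, for a $K$--morphism $f:\mathbb A^1\to V/W$.

The curve $U=f^{-1}(Y)$ is the complement in $\mathbb A^1$ of a finite set
containing $0$, and $f$ maps a small positive loop $\ell$ around $0$ to a
conjugate of $\sigma$. The puncture $0$ is rational, so the branch cycle lemma
\cite[Ch.~I, \S2]{MM} shows that $g$ maps the conjugacy class of $\ell$ in
$\pi_1^{\text{\'et}}(U_{\overline K})$ to that of
$\ell^{\chi(g)}$.\footnote{Some conventions produce $\chi(g)^{-1}$ instead. This
is immaterial, since we only use the set of values of $\chi$.} The claim follows
because $f$, being defined over $K$, is compatible with the outer actions of
$G_K$.
\end{pf}

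\subsection{Dilations}\label{ss:dilation}

For $c\in\IZ_p^\times$, let $\gamma_c$ be the continuous $\OO$--algebra
automorphism of $R$ given by $\gamma_c(x_i)=(1+x_i)^c-1$.

\begin{defn}
A {\it dilation of ratio $c$} is a ring endomorphism of $\HH$ which restricts to
$\gamma_c$ on $R$, and induces the identity on $\HH/I\HH=A$.
\end{defn}

\begin{prop}
For every $c\in\Gamma$, the algebra $\HH$ has a dilation of ratio $c$.
\end{prop}
\begin{pf}
By Theorem \ref{ss:free}, $\HH$ is the inverse limit of the finite rings
$\HH/(\varpi,I)^n\HH$. The group $\HH^\times$ is therefore profinite, and
$B\to\HH^\times$ extends to a continuous homomorphism
$\rho:\wh B\to\HH^\times$. Choose $g\in G_K$ with $\chi_p(g)=c$, and define a
ring homomorphism
\[\varphi:RB\to\HH,\qquad\varphi(rb)=\gamma_c(r)\,\rho(g(b))\]

Let $\sigma$ be a braided reflection of type $C$. For any integer $n\geq1$, the
polynomial $\prod_j(T-u_{C,j})$ divides $\prod_j(T^n-u_{C,j}^n)$, whence
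\[\prod_j\bigl(\rho(\sigma^n)-u_{C,j}^n\bigr)=0\]
By continuity, this holds for all $n\in\wh\IZ$. Take $n=\chi(g)$. Since $K$
contains the $e_C$th roots of unity, $n\equiv1\bmod e_C$, and
\[u_{C,j}^n=\zeta_C^j(1+x_{C,j})^c=\gamma_c(u_{C,j})\]
Part (2) of Proposition \ref{ss:galois braid} now gives
$\prod_j\bigl(\rho(g(\sigma))-\gamma_c(u_{C,j})\bigr)=0$. Thus, $\varphi$ kills
the relations \eqref{eq:hecke}, and descends to $\HH$.

Modulo $I$, $\gamma_c$ is the identity and $\rho$ is the projection $\wh B\to W$.
Part (1) of Proposition \ref{ss:galois braid} therefore shows that $\varphi$
induces the identity on $A$.
\end{pf}

\section{Formal linearisation}\label{se:formal}

\subsection{}\label{ss:coordinates}

By Theorem \ref{ss:free} and Nakayama's lemma, any lift to $\HH$ of the basis
$W$ of $A$ is an $R$--basis. We fix one, and use it to identify
\[\HH=A[[x]],\qquad\HH_E:=\HH\otimes_RE[[x]]=A_E[[x]],\qquad H(\bq)=A\]
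as modules. For $f\in\HH_E$, let $f_n$ be its homogeneous component of degree
$n$ in $x$, and $v(f_n)$ the least valuation of the coefficients of $f_n$.

A dilation $\varphi$ of ratio $c$ extends to an $I$--adically continuous
$E$--algebra endomorphism of $\HH_E$. Write $\varphi=\sum_{j\geq0}\varphi_j$,
where $\varphi_j$ raises degrees by $j$. Each $\varphi_j$ preserves $A[[x]]$.
Moreover, since $\gamma_c(x_i)\equiv cx_i\bmod I^2$, the operator $\varphi_0$ is
multiplication by $c^n$ in degree $n$.

\subsection{Fixed points of a dilation}\label{ss:fixed}

\begin{lemma}
Let $\varphi$ be a dilation of ratio $c$.
\begin{enumerate}
\item If $c$ has infinite order, every $\alpha\in A$ has a unique lift
$F(\alpha)\in\HH_E$ fixed by $\varphi$, and $F:A\to\HH_E$ is an algebra
homomorphism.
\item If $c\neq1$, the map $\alpha\mapsto\alpha+\varphi_1(\alpha)/(1-c)$ is an
algebra homomorphism $A\to\HH_E/I^2\HH_E$.
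\end{enumerate}
\end{lemma}
\begin{pf}
An element $f\in\HH_E$ is fixed by $\varphi$ if and only if
\begin{equation}\label{eq:recursion}
(1-c^n)f_n=\sum_{j=1}^n\varphi_j(f_{n-j})
\end{equation}
for all $n\geq1$. If $c$ has infinite order, these equations have a unique
solution with a given $f_0$. Reduction modulo $I$ is then an isomorphism from
the subalgebra of fixed points onto $A_E$, and $F$ is the restriction of its
inverse to $A$. This proves (1). The same argument in $\HH_E/I^2\HH_E$ proves (2).
\end{pf}

\subsection{The prime $2$}\label{ss:two}

When $p=2$, we will need a dilation whose linear term is even. It is obtained by
comparing two dilations.

\begin{lemma}
If $p=2$ and $\Gamma=\IZ_2^\times$, there is a dilation $\varphi$ of ratio $5$
such that $\varphi_1$ maps $A[[x]]$ into $2A[[x]]$.
\end{lemma}
\begin{pf}
By Proposition \ref{ss:dilation}, there are dilations $\psi$ and $\psi'$ of
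ratios $5$ and $-1$. By Lemma \ref{ss:fixed}, the maps $1-\psi_1/4$ and
$1+\psi'_1/2$ are algebra homomorphisms $A\to\HH_E/I^2\HH_E$ lifting the
identity. Their difference is a derivation, and hence so is
\[D=\psi_1+2\psi'_1:A\longrightarrow\bigoplus_{i\in\J}Ax_i\]

Every derivation of $A=\OO W$ is inner. Indeed, the derivations modulo the inner
ones form the group $H^1(W,\OO W)$, where $W$ acts by conjugation. By Shapiro's
lemma, this is a sum of groups $\Hom(Z,\OO)$, with $Z$ a centraliser in $W$, and
these vanish because $\OO$ is torsion--free.

Thus, $D=[\eta,-]$ for some $\eta\in\bigoplus_iAx_i\subset I\HH$. The
endomorphism $\varphi=\Ad(1-\eta)\circ\psi$ is a dilation of ratio $5$, and
\[\varphi_1|_A=\psi_1-D=-2\psi'_1\]
For $\alpha\in A$ and a monomial $x^m$, we have
$\varphi(\alpha x^m)=\varphi(\alpha)\gamma_5(x^m)$. Since
$\gamma_5(x_i)\equiv5x_i+10x_i^2\bmod I^3$, it follows that
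$\varphi_1(\alpha x^m)$ is even too.
\end{pf}

\subsection{Denominators}\label{ss:estimate}

\begin{prop}
There is a dilation $\varphi$, whose ratio $c$ has infinite order, such that the
corresponding homomorphism $F:A\to\HH_E$ satisfies
\begin{equation}\label{eq:estimate}
v\bigl(F(\alpha)_n\bigr)>-n\theta
\end{equation}
for all $\alpha\in A$ and $n\geq1$.
\end{prop}
\begin{pf}
We use the inequality $v(m!)<m/(p-1)$, valid for $m\geq1$, and write
$f=F(\alpha)$.

Assume first that $p$ is odd, or that $p=2$ and $\Gamma\neq\IZ_2^\times$, so that
$\theta$ is given by \eqref{eq:theta}. Let $c=\omega(1+p^a)\in\Gamma$, where
$\omega\in\IZ_p$ is a primitive $d$th root of unity, and let $\varphi$ be any
dilation of ratio $c$. Induction on $n$ in \eqref{eq:recursion} gives
\[v(f_n)\geq-\sum_{l=1}^nv(c^l-1)\]
The valuation $v(c^l-1)$ is equal to $a+v(l)$ if $d$ divides $l$, and to $0$
otherwise. Since $d$ is prime to $p$, the sum is equal to $am+v(m!)$, where
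$m=\lfloor n/d\rfloor$. This is smaller than $n\theta$.

Assume now that $p=2$ and $\Gamma=\IZ_2^\times$, so that $\theta=2$, and let
$\varphi$ be given by Lemma \ref{ss:two}. Set $\lambda(n)=n+v(n!)$. We claim that
$v(f_n)\geq-\lambda(n)$, which suffices since $\lambda(n)<2n$ for $n\geq1$. The
claim is clear for $n=0$. If it holds in degrees less than $n$, every term on the
right--hand side of \eqref{eq:recursion} has valuation at least
$1-\lambda(n-1)$. For $j=1$ this is because $\varphi_1$ is even, and for $j\geq2$
because $\lambda(n-j)\leq\lambda(n-1)-1$. As $v(5^n-1)=2+v(n)$, we get
\[v(f_n)\geq1-\lambda(n-1)-2-v(n)=-\lambda(n)\qedhere\]
\end{pf}

\section{Analytic linearisation}\label{se:analytic}

This section proves Theorem \ref{ss:intro main}. We fix $\varphi$, $c$ and $F$
as in Proposition \ref{ss:estimate}, and regard $F=1+\sum_{n\geq1}F_n$ as a power
series in $x$ with coefficients in $\End_E(A_E)$. The notation $\End(A)$ refers
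to $\OO$--linear endomorphisms.

\subsection{The open polydisc}\label{ss:open}

Set $\xi_i=q_i-1$, and assume that $v(\xi_i)\geq\theta+\delta$ for all $i$, with
$\delta>0$. By \eqref{eq:estimate}, every term of $F_n(\xi)$ has valuation
greater than $n\delta$. The series $F$ therefore converges at $\xi$, and its sum
\[\Phi=F(\xi):A\longrightarrow H(\bq)\]
lies in $1+\varpi\End(A)$. In particular, $\Phi$ is bijective, and reduces to the
identity of $kW$. The structure constants of $\HH$ lie in $\OO[[x]]$, so they
also converge at $\xi$. We may thus evaluate the identity
$F(\alpha\beta)=F(\alpha)F(\beta)$ at $\xi$, and conclude that $\Phi$ is an
algebra isomorphism. This proves part (1) of Theorem \ref{ss:intro main}.

\subsection{Restriction to a disc}\label{ss:disc}

For the rest of this section, we only assume that $v(q_i-1)\geq\theta$. Let
$\OO\ty\subset\OO[[y]]$ be the ring of power series whose coefficients tend to
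$0$, and use the same notation for series with coefficients in a finite free
module over $\OO$ or $E$.

Since $\theta>1/(p-1)$, the logarithm $h_i=\log q_i$ has the same valuation as
$q_i-1$, and the series
\[\xi_i(y)=\exp(yh_i)-1\]
lies in $h_iy\,\OO\ty$ and satisfies $\xi_i(1)=q_i-1$. The substitution
$x_i\mapsto\xi_i(y)$ is a homomorphism $R\to\OO\ty$, which intertwines
$\gamma_c$ with $y\mapsto cy$. Set
\[\cA=\HH\otimes_R\OO\ty\]
As a module, $\cA=A\ty$. Its product is an element $\mu_y$ of
$\Hom(A\otimes A,A)\ty$, and its fibres at $y=0$ and $y=1$ are the algebras $A$
and $H(\bq)$.

The dilation $\varphi$ induces an endomorphism of $\cA$ of the form
\[(\varphi f)(y)=M(y)f(cy),\qquad M\in1+\varpi\End(A)\ty\]
Write $F(y)$ for the formal composition $F(\xi(y))$. By \eqref{eq:estimate},
\begin{equation}\label{eq:F integral}
F(y)\in1+\varpi\End(A)[[y]]
\end{equation}
and by construction
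\begin{equation}\label{eq:F properties}
M(y)F(cy)=F(y)\qquad\text{and}\qquad
F(y)\circ\mu_0=\mu_y\circ F(y)^{\otimes2}
\end{equation}

\subsection{The differential equation}\label{ss:ode}

The series $F(y)$ is not known to converge at $y=1$, but its logarithmic
derivative does.

\begin{lemma}
The series $G=F'(y)F(y)^{-1}$ lies in $\End_E(A_E)\ty$.
\end{lemma}
\begin{pf}
Modulo $\varpi$, the operator $\varphi$ on $A\ty$ is the substitution
$y\mapsto cy$, which has finite order. If an $\OO$--linear operator is congruent
to $1$ modulo $\varpi^j$, $j\geq1$, its $p$th power is congruent to $1$ modulo
$\varpi^{j+1}$. We can therefore choose $N\geq1$ such that $\varphi^N$ and $c^N$
are both congruent to $1$ modulo $p^2$. The series $\log\varphi^N$ then converges
to an $\OO$--linear operator on $A\ty$.

By \eqref{eq:F properties}, $F$ conjugates the substitution $y\mapsto c^Ny$ into
$\varphi^N$ on each of the finite free modules $A[y]/(y^n)$. Hence
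\[\log\varphi^N=\log(c^N)\cdot F\circ y\frac{d}{dy}\circ F^{-1}\]
modulo every power of $y$. Applying both sides to a constant $\alpha\in A$ gives
\[-\log(c^N)\,y\,G(y)\alpha=(\log\varphi^N)(\alpha)\in A\ty\]
The result follows since $c$ has infinite order, so that $\log(c^N)\neq0$.
\end{pf}

\subsection{The formal solution at $y=1$}\label{ss:at one}

Regard $\OO[[t]]$ as an $\OO\ty$--algebra via $y\mapsto1+t$.

\begin{prop}
There is an isomorphism of $\OO[[t]]$--algebras
\[\varepsilon:H(\bq)[[t]]\longrightarrow\cA\otimes_{\OO\ty}\OO[[t]]\]
which lies in $1+\varpi\End(A)[[t]]$.
\end{prop}
\begin{pf}
Consider the formal power series in two variables
\[\varepsilon(y,t)=F(y+t)F(y)^{-1}=\sum_{n\geq0}G_n(y)t^n\]
We have $G_0=1$ and, by \eqref{eq:F integral}, $G_n\in\varpi\End(A)[[y]]$ for
$n\geq1$. On the other hand, $G_n=F^{(n)}F^{-1}/n!$, so that
\[(n+1)G_{n+1}=G_n'+G_nG\]
By Lemma \ref{ss:ode} and induction, the coefficients of each $G_n$ tend to $0$.
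Thus, $G_n\in\varpi\End(A)\ty$ for $n\geq1$.

The second identity in \eqref{eq:F properties} implies that
\[\varepsilon(y,t)\circ\mu_y=\mu_{y+t}\circ\varepsilon(y,t)^{\otimes2}\]
The coefficient of each power of $t$ in this equation is a polynomial identity
between elements of $\OO\ty$, and may be evaluated at $y=1$. It follows that
$\varepsilon=\varepsilon(1,t)$ is multiplicative. It is bijective because it is
congruent to $1$ modulo $\varpi$.
\end{pf}

\subsection{The closed polydisc}\label{ss:closed}

We now complete the proof of Theorem \ref{ss:intro main}. The rings $\OO[[y]]$
and $\OO[[t]]$ are completions of the Noetherian ring $\OO\ty$ at maximal ideals,
and are therefore flat over it. Their tensor product
\[\Lambda=\OO[[y]]\otimes_{\OO\ty}\OO[[t]]\]
is consequently flat over $\OO$. Moreover,
$\Lambda/\varpi\Lambda=k[[y]]\otimes_{k[y]}k[[t]]$ is non--zero, since $k[[y]]$
is flat over $k[y]$ and $k[y]\to k[[t]]$ is injective.

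Both $F(y)$ and $\varepsilon$ are defined over $\Lambda$, and give isomorphisms
of $\Lambda$--algebras
\[A\otimes_\OO\Lambda\xrightarrow{\ F\ }\cA\otimes_{\OO\ty}\Lambda
\xrightarrow{\ \varepsilon^{-1}\ }H(\bq)\otimes_\OO\Lambda\]
whose composition is congruent to $1$ modulo $\varpi$.

Consider the affine $\OO$--scheme of all $\Psi\in\End(A)$ such that
$1+\varpi\Psi:A\to H(\bq)$ is multiplicative, and let $Q$ be the quotient of its
coordinate ring by the $\OO$--torsion. The $\OO$--algebra $Q$ is finitely
generated and flat. By the above it maps to $\Lambda$, so that $Q/\varpi Q\neq0$
and $Q$ is faithfully flat.

Such an algebra maps to a quasi--finite, faithfully flat $\OO$--algebra
\cite[17.16.2]{EGA}. Since $\OO$ is Henselian, the localisation of the latter at
a prime containing $\varpi$ is finite and flat over $\OO$. Dividing by a minimal
prime and normalising, we obtain a homomorphism $Q\to\OO'$, where $\OO'$ is the
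ring of integers of a finite extension of $E$. The corresponding map
\[1+\varpi\Psi:\OO'W\longrightarrow H(\bq)\otimes_\OO\OO'\]
is multiplicative and reduces to the identity, hence is an algebra isomorphism.
This proves part (2) of Theorem \ref{ss:intro main}.

\section{Obstructions}\label{se:obstructions}

In this section, $(W,S)$ is a finite Coxeter system of rank $r\geq1$, and
$H=H_q(W)$ is its Hecke algebra over $\OO$, with an arbitrary parameter
$q\in\OO$.

\subsection{Two invariants}\label{ss:invariants}

Let $P_W(q)=\sum_{w\in W}q^{\ell(w)}$ be the Poincar\'e polynomial of $W$.

\begin{prop}
If the $\OO$--algebras $H$ and $\OO W$ are isomorphic, then
\begin{enumerate}
\item $r\cdot v(q-1)\geq v(|W|)$.
\item $v(P_W(q))=v(|W|)$.
\end{enumerate}
\end{prop}
\begin{pf}
(1) The trace of any element of $\OO W$ in the regular representation is
divisible by $|W|$. It therefore suffices to show that left multiplication by
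$T=T_{s_1}\cdots T_{s_r}$, where $S=\{s_1,\ldots,s_r\}$, has trace $(q-1)^r$ on
$H$.

The product $T_sT_w$ is a linear combination of $T_{sw}$ and $T_w$. The
coefficient of $T_w$ is $q-1$ if $\ell(sw)<\ell(w)$, and $0$ otherwise. A
non--empty product of distinct simple reflections is different from $1$. The
coefficient of $T_w$ in $TT_w$ is therefore $(q-1)^r$ if $\ell(sw)<\ell(w)$ for
all $s\in S$, and $0$ otherwise. Only the longest element of $W$ contributes.

(2) To an $\OO$--algebra $A'$ and a homomorphism $\tau:A'\to\OO$, attach the
ideal
\[\tau\bigl(\{z\in A'\,|\,\alpha z=\tau(\alpha)z\text{ for all }\alpha\in A'\}\bigr)
\subseteq\OO\]
For $A'=\OO W$ and any $\tau$, the module in braces is spanned by
$\sum_w\tau(w)^{-1}w$, and the ideal is generated by $|W|$. For $A'=H$ and
$\tau(T_s)=q$, the module is spanned by $\sum_wT_w$, and the ideal is generated
by $P_W(q)$.
\end{pf}

\subsection{Proof of Theorem \ref{ss:intro weyl}}

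A Weyl group is defined over $\IQ$, so that $\theta=p/(p-1)^2$. This is less than
$1$ if $p$ is odd, and equal to $2$ if $p=2$. The existence of the stated
isomorphisms is thus a special case of Theorem \ref{ss:intro main}.

Conversely, assume that $p$ divides $|W|$, that $q\in\IZ_p$, and that
$H\cong\OO W$ for some $\OO$. Part (1) of Proposition \ref{ss:invariants} gives
$q\equiv1\bmod p$. It remains to exclude the case $p=2$, $q\equiv3\bmod4$. We
have
\[|W|=\prod_{i=1}^rd_i\qquad\text{and}\qquad P_W(q)=\prod_{i=1}^r[d_i]_q\]
where the $d_i$ are the degrees of $W$, and $[n]_q=1+q+\cdots+q^{n-1}$. If $n$ is
odd, $[n]_q$ is a unit. If $n$ is even, then $[n]_q=(1+q)[n/2]_{q^2}$ and, since
$q^2\equiv1\bmod8$,
\[v([n]_q)=v(1+q)+v(n/2)>v(n)\]
One of the degrees is equal to $2$, so $v(P_W(q))>v(|W|)$. This contradicts part
(2) of Proposition \ref{ss:invariants}.\qed

\subsection{Sharpness of the bound}\label{ss:sharp}

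By Proposition \ref{ss:invariants}, the number $\theta$ in Theorem
\ref{ss:intro main} cannot be replaced by one smaller than $v(|W|)/r$. The two
are compared below, with $p$ odd in the first and last rows.
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
W&\text{prime}&v(|W|)/r&\theta\\\hline
\mathsf A_{p-1}&p&1/(p-1)&p/(p-1)^2\\
\mathsf B_{2^n}&2&2-2^{-n}&2\\
\mathsf E_6&3&2/3&3/4\\
\mathsf I_2(p^a)&p&a/2&a/2+1/(2p-2)
\end{array}\]
In the last row, $K=\IQ(\cos(2\pi/p^a))$ and
$\Gamma=\{\pm1\}\times(1+p^a\IZ_p)$.

The second row shows that $\theta=2$ is the best bound valid for all Weyl groups
at $p=2$. The third shows that the isomorphism need not exist on the whole
domain $v(q-1)>1/(p-1)$ where $q$ is a $p$--adic exponential. The fourth shows
that Theorem \ref{ss:intro weyl} fails for $\mathsf I_2(p^3)$ and $q=1+p$.

\section{Applications}\label{se:applications}

\subsection{Hecke algebras over $\IZ_p$}\label{ss:Zp}

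\begin{cor}
Let $p$ be odd, and $\bq\in(1+p\IZ_p)^\J$. The $\IZ_p$--algebras $H(\bq)$ and
$\IZ_pW$ are isomorphic in each of the following cases.
\begin{enumerate}
\item $W$ is a Coxeter group, and no entry of its Coxeter matrix is divisible by
$p^2$.
\item $W$ is a $p$--adic reflection group, that is, the field generated by the
traces of its elements embeds in $\IQ_p$.
\end{enumerate}
\end{cor}
\begin{pf}
(1) Both algebras are tensor products over the irreducible factors of $W$, so we
may assume that $W$ is irreducible. It is then defined over
$K=\IQ(\cos(2\pi/m))$, where $m=1$ for Weyl groups, $m=5$ for $\mathsf H_3$ and
$\mathsf H_4$, and $W=\mathsf I_2(m)$ otherwise. The image of $\chi$ consists of
the units congruent to $\pm1$ modulo $m$. Since $p^2$ does not divide $m$, the
group $\Gamma$ contains $-1$ and $1+p\IZ_p$. Hence $\theta\leq p/(2p-2)<1$, and
Theorem \ref{ss:intro main} applies.

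(2) Let $K$ be the field of traces. It is abelian over $\IQ$ and embeds in
$\IQ_p$, so $p$ is unramified in $K$. It follows that $\Gamma=\IZ_p^\times$ and
$\theta<1$. Moreover, $K$ contains the $e_C$th roots of unity, so we may take
$\OO=\IZ_p$ in Theorem \ref{ss:intro main}.
\end{pf}

\subsection{Finite reductive groups}

Let $G$ be the group of rational points of a connected reductive group over
$\IF_q$, $W$ its relative Weyl group, and $\mathcal B$ the set of its rational
Borel subgroups.

\begin{cor}
For every odd prime $p$ dividing $q-1$,
\[\End_{\IZ_pG}\bigl(\IZ_p[\mathcal B]\bigr)\cong\IZ_pW\]
\end{cor}
\begin{pf}
The left--hand side is the Iwahori--Hecke algebra of $W$, with parameters $q_s$
which are powers of $q$ (see \cite{Iw} and \cite[Ch.~IV, \S2, Exercises]{Bou}).
Corollary \ref{ss:Zp} applies to it.
\end{pf}

\subsection{Permutation modules and Schur algebras}

Let $(W,S)$ be a finite Coxeter system, and $H$ its Iwahori--Hecke algebra over
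$\OO$, with parameters satisfying $v(q_s-1)>\theta$. For $J\subseteq S$, let
$W_J$ be the subgroup generated by $J$, and set $\Sigma_J=\sum_{w\in W_J}T_w$.
Let $\Phi:\OO W\to H$ be the isomorphism constructed in \ref{ss:open}.

\begin{prop}
The pullback of the $H$--module $H\Sigma_J$ along $\Phi$ is isomorphic to the
permutation module $\OO[W/W_J]$. Consequently, for any finite family of subsets
$J\subseteq S$,
\[\End_H\Bigl(\bigoplus_JH\Sigma_J\Bigr)\cong
\End_{\OO W}\Bigl(\bigoplus_J\OO[W/W_J]\Bigr)\]
\end{prop}
\begin{pf}
Set the variables $x_{C,1}$ to zero in $\HH$ and $F$. The module $\HH\Sigma_J$
has the basis $T_w\Sigma_J$, where $w$ ranges over the minimal representatives of
$W/W_J$, and it specialises to $H\Sigma_J$. For $w\in W$, the element $F(w)$ has
finite order. Its trace on $\HH_E\Sigma_J$ is thus an element of $E[[x]]$ which
is algebraic over $E$, and is therefore constant. It follows that the pullback
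$N$ of $H\Sigma_J$ has the same character as $\OO[W/W_J]$. Since $\Phi$ reduces
to the identity, we also have $N/\varpi N=k[W/W_J]$.

The invariants $N^{W_J}$ form a direct summand of the $\OO$--module $N$, of rank
$|W_J\backslash W/W_J|$. This is also the dimension of $(N/\varpi N)^{W_J}$, so
the reduction map $N^{W_J}\to(N/\varpi N)^{W_J}$ is surjective. An invariant lift
of the coset $W_J$ defines a morphism $\OO[W/W_J]\to N$. It is bijective modulo
$\varpi$, and hence is an isomorphism.
\end{pf}

The algebras on the left--hand side are the Hecke endomorphism algebras studied
in \cite{DPS}. In type $\mathsf A$, they include the $q$--Schur algebras of
Dipper and James \cite{DJ}. For odd $p$ and $q\equiv1\bmod p$, the latter are
therefore isomorphic over $\IZ_p$ to the classical Schur algebras.

\begin{thebibliography}{BMR}

\bibitem[APS]{APS} A. Alekseev, M. Podkopaeva, P. \v Severa, {\it On rational
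Drinfeld associators}, Selecta Math. (N.S.) {\bf 17} (2011), 47--65.

\bibitem[Be]{Be} M. Benard, {\it Schur indices and splitting fields of the
unitary reflection groups}, J. Algebra {\bf 38} (1976), 318--342.

\bibitem[Bou]{Bou} N. Bourbaki, {\it Groupes et alg\`ebres de Lie, Chapitres 4,
5 et 6}, Hermann, 1968.

\bibitem[Br]{Br} E. Brieskorn, {\it Die Fundamentalgruppe des Raumes der
regul\"aren Orbits einer endlichen komplexen Spiegelungsgruppe}, Invent. Math.
{\bf 12} (1971), 57--61.

\bibitem[BMR]{BMR} M. Brou\'e, G. Malle, R. Rouquier, {\it Complex reflection
groups, braid groups, Hecke algebras}, J. Reine Angew. Math. {\bf 500} (1998),
127--190.

\bibitem[Ch]{Ch} E. Chavli, {\it The BMR freeness conjecture for the tetrahedral
and octahedral families}, Comm. Algebra {\bf 46} (2018), 386--464.

\bibitem[DJ]{DJ} R. Dipper, G. James, {\it The $q$--Schur algebra}, Proc. London
Math. Soc. {\bf 59} (1989), 23--50.

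\bibitem[Dr]{Dr} V. G. Drinfeld, {\it On quasitriangular quasi--Hopf algebras and
a group closely connected with $\Gal(\overline\IQ/\IQ)$}, Leningrad Math. J.
{\bf 2} (1991), 829--860.

\bibitem[DPS]{DPS} J. Du, B. Parshall, L. Scott, {\it Extending Hecke
endomorphism algebras}, Pacific J. Math. {\bf 279} (2015), 229--254.

\bibitem[EGA]{EGA} A. Grothendieck, {\it \'El\'ements de g\'eom\'etrie
alg\'ebrique IV, Quatri\`eme partie}, Publ. Math. IH\'ES {\bf 32} (1967).

\bibitem[Ge]{Ge} M. Geck, {\it On Iwahori--Hecke algebras with unequal parameters
and Lusztig's isomorphism theorem}, arXiv:0711.2522.

\bibitem[Hi]{Hi} D. G. Higman, {\it On isomorphisms of orders}, Michigan Math. J.
{\bf 6} (1959), 255--257.

\bibitem[Iw]{Iw} N. Iwahori, {\it On the structure of a Hecke ring of a Chevalley
group over a finite field}, J. Fac. Sci. Univ. Tokyo Sect. I {\bf 10} (1964),
215--236.

\bibitem[KL]{KL} B. Kadets, D. Litt, {\it Level structure, arithmetic
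representations, and noncommutative Siegel linearization}, arXiv:2107.02213.

\bibitem[KMS]{KMS} R. Kessar, G. Malle, J. Semeraro, {\it The principal block of
a $\IZ_\ell$--spets and Yokonuma type algebras}, arXiv:2106.14499.

\bibitem[Li]{Li} D. Litt, {\it Arithmetic restrictions on geometric monodromy},
arXiv:1607.05740.

\bibitem[Lu1]{Lu1} G. Lusztig, {\it On a theorem of Benson and Curtis}, J.
Algebra {\bf 71} (1981), 490--498.

\bibitem[Lu2]{Lu2} G. Lusztig, {\it Affine Hecke algebras and their graded
version}, J. Amer. Math. Soc. {\bf 2} (1989), 599--635.

\bibitem[MM]{MM} G. Malle, B. H. Matzat, {\it Inverse Galois theory}, Springer,
1999.

\bibitem[Ma1]{Ma1} I. Marin, {\it Galois actions on complex braid groups},
arXiv:1202.5725.

\bibitem[Ma2]{Ma2} I. Marin, {\it Proof of the BMR conjecture for $G_{20}$ and
$G_{21}$}, J. Symbolic Comput. {\bf 92} (2019), 1--14.

\bibitem[Ts]{Ts} S. Tsuchioka, {\it BMR freeness for icosahedral family}, Exp.
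Math. {\bf 29} (2020), 234--245.

\end{thebibliography}

\end{document}
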